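# Self-similarity and free boundaries for the anisotropic slow diffusion equation: a short proof by comparison

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorems of Feo, Vázquez and Volzone on the anisotropic porous medium equation with slow diffusion. These assert that there is exactly one self-similar fundamental solution of each mass, that it attracts all solutions of that mass, and that supports and free boundaries converge when the data are bounded and compactly supported. We obtain the profile as the upper limit of a single rescaled orbit, with no fixed point theorem. One lemma gives both uniqueness and attraction, and the supports are controlled by comparison in the whole space. The proof also gives uniform convergence for all integrable data.

## 1. Introduction

This paper concerns the nonnegative solutions of the anisotropic porous medium equation

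$$
u_t=\sum_{i=1}^N (u^{m_i})_{x_ix_i}\quad\text{in }\mathbb R^N\times(0,\infty),\qquad N\ge2, \tag{1.1}
$$

with initial datum $u_0\in L^1(\mathbb R^N)$, $u_0\geq 0$, of mass $M=\int u_0>0$. For equal exponents $m_i=m>1$, the large-time behaviour is given by the explicit Barenblatt solutions, see [FK, V]. For unequal exponents no such formula is known, and the self-similar solution has to be constructed.

The Cauchy problem was studied by Song [S] and by Jian and Song [JS]. Feo, Vázquez and Volzone developed the self-similar theory for fast diffusion in [FVV1], for slow diffusion in [FVV2], and recently for mixed exponents, with $\min m_i\le1$, in [FVV3]. For the anisotropic $p$-Laplacian, a self-similar solution was obtained by a fixed point argument in [CMV]. To our knowledge, [FVV2] contains the only previous proof of the results considered here.

**Outline of the results and of the proof.** As in [FVV2], we write $\overline m=\frac1N\sum m_i$ and assume throughout that

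$$
\text{(H1)}\quad m_i>1,\qquad\qquad \text{(H2)}\quad m_i<\overline m+2/N,\qquad i=1,\dots,N.
$$

Sections 2 and 3 set up the flow and prove the estimates we need. The only PDE results we quote concern uniformly parabolic equations. We then prove all the main theorems of [FVV2], with the following simplifications.

- *Existence* (Section 4; [FVV2, Theorem 4.1]). The earlier proof builds an invariant convex set, proves compactness, applies Schauder's theorem, and shows that the resulting periodic orbit is stationary. We observe instead that the upper limit of an orbit is a subsolution of the rescaled flow. Since mass is conserved, it is stationary.
- *Uniqueness and attraction* (Sections 4 and 6; [FVV2, Theorems 4.1 and 6.1]). Both follow from Lemma 4.1. It compares a function of mass $M$ with the profiles of all larger masses, and needs no symmetry or continuity of that function.
- *Uniform convergence* (Section 6; [FVV2, Theorem 6.6]). This follows from $L^1$ convergence by two one-sided estimates. We need no positivity lemma, and we remove the assumption that $u_0$ is bounded and compactly supported.
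- *Supports and free boundaries* (Sections 5 and 7; [FVV2, Theorems 7.2 and 7.4]). The comparison in an annulus, with its successive choices of parameters, is replaced by one comparison in $\mathbb R^N$.

Several ideas are borrowed. From [FVV1, FVV2] we take the travelling wave barrier, the use of Aleksandrov reflection, the strong maximum principle applied to the maximum of two solutions, and the time-shifted self-similar barrier. The $L^1$ distance is a classical Lyapunov functional, see [OR] and [V, Chapter 18]. Minimizing the mass of a self-similar upper bound goes back to Friedman and Kamin [FK]. Our existence argument combines the upper limits of Barles and Perthame [BP] with the interplay of order and mass found in Crandall and Tartar [CT]. Truncation at a positive level, followed by scaling, is a standard device for degenerate equations [D].

## 2. Preliminaries

We write $L^1_+$ for the nonnegative integrable functions on $\mathbb R^N$, and $f\vee g=\max\{f,g\}$. Inequalities between elements of $L^1_+$ hold almost everywhere. Following [FVV2], we call $f$ *SSNI* (separately symmetric and nonincreasing) if $f(y)\le f(z)$ whenever $|y_i|\ge|z_i|$ for all $i$.

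### 2.1 Scalings and self-similar variables

Put

$$
\alpha=\frac{N}{N(\overline m-1)+2},\qquad a_i=\alpha\Big(\frac1N+\frac{\overline m-m_i}{2}\Big),\qquad \nu_i=\frac{m_i-1}2,\qquad \beta=1+\sum_i\nu_i=\frac N{2\alpha}.
$$

Then $\sum a_i=\alpha$ and $a_i+\alpha\nu_i=\frac12$. Condition (H1) says that $\nu_i>0$, and (H2) that $a_i>0$. We abbreviate $(\lambda^{a_1}x_1,\dots,\lambda^{a_N}x_N)$ to $\lambda^ax$, and similarly for $\nu$. For $\lambda,k>0$ define

$$
D_\lambda f(x)=\lambda^\alpha f(\lambda^ax),\qquad T_kf(x)=kf(k^{-\nu}x).
$$

The map $D_\lambda$ preserves mass, while $T_k$ multiplies it by $k^\beta$. If $u(t)$ solves (1.1), so do $D_\lambda u(\lambda t)$ and $T_ku(t)$.

A *self-similar fundamental solution* of mass $M$ is a solution of the form

$$
U(t)=D_{1/t}F,\qquad F\in L^1_+,\quad \int F=M. \tag{2.1}
$$

Since all $a_i>0$, it tends to $M\delta_0$ as $t\to0$.

Given a solution $u$ and a number $t_0\ge0$, the *rescaled solution* is $v(\tau)=D_{t+t_0}u(t)$, where $\tau=\log(t+t_0)$. It satisfies

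$$
v_\tau=\sum_i\big[(v^{m_i})_{y_iy_i}+a_i(y_iv)_{y_i}\big]. \tag{2.2}
$$

### 2.2 Results from the uniformly parabolic theory

Consider bounded weak sub- and supersolutions, in $C_tL^2_{\rm loc}\cap L^2_tH^1_{\rm loc}$, of

$$
w_t=\sum_i(A_iw_{x_i})_{x_i},\qquad A_i(x,t)\text{ measurable},\quad \Lambda^{-1}\le A_i\le\Lambda. \tag{2.3}
$$

Let $Q_r=Q_r(\bar x,\bar t)=B_r(\bar x)\times(\bar t-r^2,\bar t\,]$. In the next two statements $C=C(N,\Lambda)$, and suprema and infima are essential.

**(L1)** *Local boundedness* [M]. A subsolution $w\ge0$ in $Q_{2r}$ satisfies
$$\sup_{Q_r}w^2\le Cr^{-N-2}\iint_{Q_{2r}}w^2.$$

**(L2)** *Weak Harnack inequality* [M, T]. If $w\ge0$ is a supersolution in $Q_{2r}$, its average over $B_r(\bar x)\times(\bar t-3r^2,\bar t-2r^2)$ is at most $C\inf_{Q_r}w$.

**(L3)** *Interior regularity* [LSU, Chapters III–V]. A weak solution of (1.1) that is locally bounded above and below by positive constants in an open set is $C^\infty$ there.

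The difference of two smooth positive solutions of (1.1), or of (2.2), solves a linear parabolic equation with smooth coefficients. This gives the last two facts.

**(L4)** *Strong maximum principle* [N]. If $z\ge\tilde z$ are smooth positive solutions of (2.2) in $\Omega\times(0,\infty)$, with $\Omega$ open and connected, then at each time either $z>\tilde z$ in $\Omega$ or $z\equiv\tilde z$ in $\Omega$.

**(L5)** *Comparison* [LSU, Chapter I]. Let $H$ be $\mathbb R^N$ or a half-space. Take two smooth solutions of (1.1) in $H\times[0,T]$ that are bounded, have bounded derivatives, and are bounded away from zero. If they are ordered on the parabolic boundary, they are ordered everywhere.

## 3. The semigroup of solutions and basic estimates

### 3.1 Construction by approximation

We work with the limit solutions of [FVV2], and include their standard construction for completeness.

Let $f\ge0$ be a Schwartz function and let $\varepsilon>0$. By [LSU, Chapter V, §8], equation (1.1) has a smooth solution $u_\varepsilon$ with datum $f+\varepsilon$. It satisfies $\varepsilon\le u_\varepsilon\le\varepsilon+\|f\|_\infty$, and its derivatives are bounded on finite time intervals. By (L5), $u_\varepsilon(t)$ decreases to a limit $S_tf$ as $\varepsilon\downarrow0$. *The solution* with datum $f\in L^1_+$ is $u(t)=S_tf$, where $S_t$ is extended by continuity.

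**Proposition 3.1.** *The maps $S_t$ extend to a semigroup on $L^1_+$, with continuous orbits and the following properties.*

(a) *$\int S_tf=\int f$, $\ \|S_tf\|_\infty\le\|f\|_\infty$, and $\int(S_tf-S_tg)_+\le\int(f-g)_+$.*

(b) *$S_t$ commutes with translations and with $T_k$, and $S_tD_\lambda=D_\lambda S_{\lambda t}$.*

(c) *Let $f$ be bounded and $c>0$. Then $(u-c)_+$ is a weak subsolution of (2.3) with $A_i=m_i(u\vee c)^{m_i-1}$. In any open set where $u\ge c$, the function $u$ is a weak solution of (1.1).*

*Proof.* Start with Schwartz data. The function $S_t^\varepsilon f=u_\varepsilon(t)-\varepsilon$ solves a linear uniformly parabolic equation whose coefficients have bounded derivatives, so it remains in the Schwartz class. For two smooth positive solutions, Kato's inequality gives

$$
\partial_t(u-\tilde u)_+\le\sum_i\partial_{x_i}^2(u^{m_i}-\tilde u^{m_i})_+ \tag{3.1}
$$

in distributions. Integrating (1.1) and (3.1) proves (a) for the semigroup $S_t^\varepsilon$. Multiplying (1.1) by $u_\varepsilon-\varepsilon$ gives

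$$
\sum_i\iint m_iu_\varepsilon^{m_i-1}|\partial_{x_i}u_\varepsilon|^2\le\tfrac12\|f\|_2^2. \tag{3.2}
$$

As $\varepsilon\to0$ we obtain $\int u(t)\le\int f$ and

$$
\int u(t)\varphi=\int f\varphi+\sum_i\int_0^t\!\!\int u^{m_i}\varphi_{x_ix_i},\qquad\varphi\in C_c^\infty(\mathbb R^N). \tag{3.3}
$$

Since $u^{m_i}\le Cu$, testing with $\varphi(x/n)$ and letting $n\to\infty$ shows that mass is conserved. Hence the pointwise convergence $S^\varepsilon_tf\to S_tf$ also holds in $L^1$. By contractivity, the maps and this convergence extend to $L^1_+$, and (a) and the semigroup law pass to the limit. Part (b) is inherited from the classical solutions, since the scalings only change $\varepsilon$.

A bounded $f\in L^1_+$ is the limit of uniformly bounded data in $C_c^\infty$. In this limit we retain (3.3), inequality (3.1) with $\tilde u=c$, and the $L^2$ bound for $\nabla(u-c)_+$ given by (3.2). Since $\partial_{x_i}(u^{m_i}-c^{m_i})_+=A_i\partial_{x_i}(u-c)_+$, these are the weak formulations in (c).

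Finally, by (a) and translation invariance, the orbit of such an $f$ is precompact in $L^1_{\rm loc}$. Together with (3.3) and conservation of mass, this gives continuity in $t$ with values in $L^1$. General data follow by density. ∎

By (b), every rescaled solution satisfies $v(\tau+s)=R_sv(\tau)$, where

$$
R_s=D_{e^s}S_{e^s-1}.
$$

The maps $R_s$ form a semigroup of $L^1$ contractions with continuous orbits. They preserve order and mass, and commute with $T_k$. The function (2.1) is a solution, meaning that $S_tU(s)=U(s+t)$ for all $s,t>0$, exactly when $F$ is *stationary*: $R_sF=F$ for all $s\geq 0$.

### 3.2 Boundedness, confinement and reflection

**Lemma 3.1.** *If $f\in L^1_+$ has mass $M$, then $\|S_tf\|_\infty\le CM^{2\alpha/N}t^{-\alpha}$, where $C$ depends only on $N$ and the $m_i$.*

*Proof.* Suppose first that $f\le2$. Applying (L1) to $w=(u-\frac12)_+$ with $4r^2=t$ gives $\|w(t)\|_\infty^2\le CMt^{-N/2}$. Thus $u(t)\le1$ for $t\ge C_0M^{2/N}$. Using this for $T_{1/k}f$, which has mass $k^{-\beta}M$, we find that

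$$
f\le2k\quad\Longrightarrow\quad S_tf\le k\ \text{ for }t\ge C_0M^{2/N}k^{-1/\alpha}.
$$

If $f\le2^nk$, we halve the bound $n$ times. This gives $S_tf\le k$ as soon as
$$t\ge C_0M^{2/N}k^{-1/\alpha}\sum_{j\ge0}2^{-j/\alpha}.$$
The threshold is independent of $n$, which proves the estimate for bounded $f$. The general case follows by density. ∎

**Lemma 3.2.** *If $f\in L^1_+$ is bounded and compactly supported, there is $L$ such that $R_\tau f\le L\,\mathbf 1_{[-L,L]^N}$ for all $\tau\ge0$.*

*Proof.* The bound on the height follows from Lemma 3.1 and $S_tf\le\|f\|_\infty$. For the support, we claim that if $g\in L^1_+$, $g\le b$, and $g=0$ for $x_i>\rho$, then

$$
S_tg=0\quad\text{for }x_i>\rho+Cb^{\nu_i}t^{1/2}. \tag{3.4}
$$

By approximation we may take $g\in C_c^\infty$. Write $m=m_i$. For $q>0$ and $\varepsilon<b$, define a decreasing function $W:\mathbb R\to(\varepsilon,\infty)$ by

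$$
q\,\xi=\int_{W(\xi)}^{2b}\frac{ms^{m-1}}{s-\varepsilon}\,ds.
$$

Then $(W^m)'=-q(W-\varepsilon)$, so $W(x_i-\rho-qt)$ solves (1.1). This travelling wave lies above the solution with datum $g+\varepsilon$ on the parabolic boundary of $\{x_i>\rho\}$, and hence inside, by (L5). As $\varepsilon\to0$, we have $W(\xi)\to0$ whenever $q\xi>\frac m{m-1}(2b)^{m-1}$. For a given $t$, the choice $q=b^{\nu_i}t^{-1/2}$ proves (3.4). The negative direction is symmetric.

Apply (3.4) on $[0,1]$, and then on each interval $[2^j,2^{j+1}]$, where Lemma 3.1 allows $b=C2^{-j\alpha}$. On the latter interval the support advances in direction $i$ by at most $C2^{j(1/2-\alpha\nu_i)}=C2^{ja_i}$. Since $a_i>0$, summation shows that $S_tf=0$ for $|x_i|>C(1+t)^{a_i}$. This is the assertion. ∎

**Lemma 3.3.** *Let $f\in L^1_+$ be bounded and vanish outside $[-\rho,\rho]^N$. Put $\delta(\tau)=2\rho e^{-\tau\min a_i}$. Then $v(\tau)=R_\tau f$ has a representative such that*

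$$
v(y,\tau)\le v(z,\tau)\quad\text{if, for each } i,\ \ y_i=z_i\ \text{ or }\ |y_i|\ge|z_i|+\delta(\tau). \tag{3.5}
$$

*If $f$ is also smooth and SSNI, then $v(\tau)$ is SSNI.*

*Proof.* Let $f$ be smooth, let $h\ge\rho$, and let $\pi$ be the reflection in $\{x_i=h\}$. In $\{x_i>h\}$ we have $f\le f\circ\pi$. By (L5), $u_\varepsilon\le u_\varepsilon\circ\pi$ there, and so $u\le u\circ\pi$.

Suppose that $x$ and $x'$ differ only in the $i$-th coordinate, with $x_i\ge|x_i'|+2\rho$. Taking $h=(x_i+x_i')/2$ gives $u(x,t)\le u(x',t)$. The case of negative $x_i$ is symmetric. Changing one coordinate at a time and rescaling, we obtain (3.5).

If $f$ is SSNI, every $h\ge0$ is allowed, so (3.5) holds with $\delta=0$. For nonsmooth $f$, approximate by smooth data supported in the same cube, and take the pointwise upper limit along an almost everywhere convergent subsequence. ∎

## 4. The self-similar fundamental solution: existence and uniqueness

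**Theorem 4.1.** *For each $M>0$, equation (1.1) has exactly one self-similar fundamental solution $U_M$ of mass $M$. Its profile $F_M$ is SSNI, continuous and compactly supported. The set $\Omega_M=\{F_M>0\}$ is open, bounded and star-shaped about the origin, and $F_M\in C^\infty(\Omega_M)$.*

### 4.1 The upper limit of an orbit is stationary

Take a nonzero SSNI function $f\in C_c^\infty$, and set

$$
G_n=\sup\{R_\tau f:\ \tau\in\mathbb Q,\ \tau\ge n\},\qquad F=\inf_nG_n.
$$

By Lemma 3.2, $G_n\le L\mathbf 1_{[-L,L]^N}$. Hence $G_n\downarrow F$ in $L^1$, and $\int F\ge\int f>0$. By Lemma 3.3, $F$ is SSNI.

Let $s\ge0$ be rational. Since $R_s$ preserves order, $R_sG_n\ge R_{\tau+s}f$ for all rational $\tau\ge n$. Therefore $R_sG_n\ge F$, and letting $n\to\infty$ gives

$$
R_sF\ge F.
$$

The two sides have the same mass, so they are equal. By continuity in $s$, the function $F$ is stationary.

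### 4.2 Regularity of the profile

We first choose a representative. Put $O_y=\{z:|z_i|>|y_i|\text{ for all }i\}$, and replace $F(y)$ by $\sup_{O_y}F$. On any ray from the origin that is not contained in a coordinate hyperplane, this changes $F$ only at the jumps of a monotone function. Thus $F$ changes only on a null set.

Now $F$ is SSNI, and each set $\{F>c\}$ is a union of open boxes centred at the origin. In particular, $F$ is lower semicontinuous, and $\Omega=\{F>0\}$ is a bounded, open, star-shaped neighbourhood of the origin.

Let $U(t)=D_{1/t}F$. By lower semicontinuity, $U$ is locally bounded away from zero in $\{U>0\}$. Proposition 3.1(c) and (L3) show that $F$ agrees almost everywhere in $\Omega$ with a smooth function. They agree everywhere in $\Omega$, because monotonicity and lower semicontinuity give $F(z)\to F(y)$ as $z\to y$ within $O_y$.

It remains to prove continuity at a point $y\notin\Omega$. The function $U$ vanishes on $O_y\times(0,1]$, and $O_y$ fills at least the fraction $2^{-N}$ of every ball centred at $y$. Fix $c>0$ and let $\mu(r)=\sup_{Q_r(y,1)}(U-c)_+$. By lower semicontinuity, this is also the essential supremum. For small $r$, (L2) applied to $\mu(2r)-(U-c)_+$ gives

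$$
2^{-N}\mu(2r)\le C\big(\mu(2r)-\mu(r)\big),
$$

with $C$ independent of $r$. Letting $r\to0$, we get $\mu(0+)=0$. Hence $\limsup_{z\to y}F(z)\le c$ for every $c>0$, and $F$ is continuous at $y$.

For $K>0$, define $F_K=T_kF$, where $k^\beta\int F=K$, and put $U_K(t)=D_{1/t}F_K$. Then $F_K$ is stationary, has mass $K$, and has all the properties listed in Theorem 4.1. Since $F(0)>0$ and $\nu_i>0$, the formula $F_K(y)=kF(k^{-\nu}y)$ also shows that

$$
\begin{gathered}
F_K(y)\text{ is continuous in }(K,y)\text{ and nondecreasing in }K,\\
F_K\to\infty\text{ locally uniformly as }K\to\infty.
\end{gathered} \tag{4.1}
$$

### 4.3 A rigidity lemma and uniqueness

**Lemma 4.1.** *Let $g\in L^1_+$ be bounded, with mass $M>0$. If*

$$
\|R_1g-F_K\|_1=\|g-F_K\|_1\quad\text{for all }K>M,
$$

*then $R_1g=F_M$.*

*Proof.* Put $h=R_1g$. Fix $K>M$ and let $z(\tau)=R_\tau(g\vee F_K)$. Preservation of order gives $z(\tau)\ge F_K$ and $z(1)\ge h\vee F_K$. By hypothesis,

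$$
\int z(1)=\int g\vee F_K=\tfrac12\big(M+K+\|g-F_K\|_1\big)=\int h\vee F_K.
$$

Hence $z(1)=h\vee F_K$.

Since $z\ge F_K$, (L3) shows that $z$ is smooth and positive in $\Omega_K\times(0,\infty)$. By (L4), either $z(1)>F_K$ in $\Omega_K$ or $z(1)\equiv F_K$ there. The first alternative gives $h>F_K$ in $\Omega_K$, which is impossible because $M<K$. Therefore

$$
h\le F_K\quad\text{almost everywhere in }\Omega_K .
$$

Using this for all rational $K>M$, we obtain for almost every $y$

$$
h(y)\le\inf\{F_K(y):\ K\in\mathbb Q,\ K>M,\ F_K(y)>0\}=F_M(y).
$$

The last equality holds even when $F_M(y)=0$, because by (4.1) the map $K\mapsto F_K(y)$ rises continuously from $F_M(y)$ to infinity. Since $h$ and $F_M$ have the same mass, $h=F_M$. ∎

*End of the proof of Theorem 4.1.* Any stationary $g\in L^1_+$ of mass $M$ is bounded, by Lemma 3.1. It satisfies the hypothesis of Lemma 4.1 because $R_1g=g$. Hence $g=F_M$. ∎

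## 5. Supports of the self-similar solutions

Let $\Sigma_K=\overline{\Omega_K}$ and $\Gamma_K=\partial\Omega_K$. By construction,

$$
F_{K'}=T_kF_K\quad\text{and}\quad\Omega_{K'}=k^\nu\Omega_K,\qquad\text{where }k^\beta=K'/K. \tag{5.1}
$$

In particular, these sets depend continuously on $K$ in the Hausdorff distance $d_H$.

**Lemma 5.1.** *Let $K'>K>0$. Then:*

(i) *$F_{K'}>F_K$ on $\Sigma_K$, so that $\Sigma_K\subset\Omega_{K'}$;*

(ii) *$U_K(s)>0$ on $\Sigma_K$ for every $s>1$;*

(iii) *$U_K(s)\le F_{K'}$ in $\mathbb R^N$ for all $s\ge1$ close enough to $1$.*

*Proof.* Let $y\in\Sigma_K$ and $0<\theta_i<1$. A point $z\in\Omega_K$ close enough to $y$ satisfies $|z_i|\ge\theta_i|y_i|$ for all $i$. Hence $F_K(\theta_1y_1,\dots,\theta_Ny_N)$ is positive, and it is also at least $F_K(y)$. Taking $\theta_i=k^{-\nu_i}$, with $k>1$ as in (5.1), gives (i). Taking $\theta_i=s^{-a_i}$ gives (ii).

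If $s\ge1$ and $s^{a_i}\le k^{\nu_i}$ for all $i$, then $s^{-\alpha}F_K(s^{-a}y)\le kF_K(k^{-\nu}y)$ for every $y$. This is (iii). ∎

## 6. Asymptotic behaviour

**Theorem 6.1.** *Let $u_0\in L^1_+$ have mass $M>0$. Let $u$ be the solution with datum $u_0$, and $v$ the rescaled solution. Then, for every $1\le p\le\infty$,*

$$
\lim_{t\to\infty}t^{\alpha(1-1/p)}\|u(t)-U_M(t)\|_p=\lim_{\tau\to\infty}\|v(\tau)-F_M\|_p=0 .
$$

Up to a shift in $\tau$, every rescaled solution is an orbit of $R_\tau$. Moreover,
$$t^{\alpha(1-1/p)}\|u(t)-U_M(t)\|_p=\|R_{\log t}u(1)-F_M\|_p\qquad (t\ge1).$$
So it suffices to prove that $v(\tau)=R_\tau f$ tends to $F_M$ for each $f\in L^1_+$ of mass $M$. By interpolation, only $p=1$ and $p=\infty$ need to be treated.

### 6.1 Convergence in $L^1$

By density and contractivity, we may assume that $f$ is bounded and compactly supported. Then $v\le L\mathbf 1_{[-L,L]^N}$ by Lemma 3.2.

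Let $h\ge\delta(\tau)$. By (3.5), the difference $v(y+he_i,\tau)-v(y,\tau)$ is nonpositive for $y_i\ge0$ and nonnegative for $y_i\le-h$. Its integrals over these two half-lines telescope. Hence the integral of its absolute value over the whole line is at most $3Lh$. A shift by $0<h<\delta$ is the difference of the shifts by $h+\delta$ and by $\delta$. Therefore

$$
\|v(\cdot+he_i,\tau)-v(\cdot,\tau)\|_1\le C\big(|h|+\delta(\tau)\big)\quad\text{for all }h\in\mathbb R .
$$

Since $\delta(\tau)\to0$, the Fréchet–Kolmogorov theorem gives $\tau_n\to\infty$ and a bounded $g$ of mass $M$ such that $v(\tau_n)\to g$ in $L^1$. Then $v(\tau_n+1)\to R_1g$.

For each $K$, the distance $\|v(\tau)-F_K\|_1$ is nonincreasing in $\tau$. Its limit equals both $\|g-F_K\|_1$ and $\|R_1g-F_K\|_1$. Lemma 4.1 now gives $R_1g=F_M$. Taking $K=M$, we conclude that

$$
E(\tau):=\|v(\tau)-F_M\|_1\to0 .
$$

### 6.2 Convergence in $L^\infty$

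Fix $\eta\in(0,1)$.

*Lower bound.* Suppose first that $f$ is bounded and compactly supported. Choose $r>0$ so that $|F_M(y)-F_M(z)|\le\eta$ whenever $\max_i|y_i-z_i|\le2r$. Given $y$, let $B=\prod_i\big[|y_i|+r,\ |y_i|+2r\big]$. Once $\delta(\tau)\le r$, (3.5) and the symmetry of $F_M$ give

$$
v(y,\tau)\ge r^{-N}\int_Bv(\tau)\ge F_M(y)-\eta-r^{-N}E(\tau).
$$

Thus $\|(F_M-v(\tau))_+\|_\infty\to0$.

For general $f$, let $f_n=\min\{f,n\}\mathbf 1_{B_n(0)}$, with mass $M_n\to M$. Then $v(\tau)\ge R_\tau f_n$, and $F_{M_n}\to F_M$ uniformly. The same conclusion follows.

*Upper bound.* By Lemma 3.1, there is $L$ such that $F_M\le L$ and $v(\tau)\le L$ for all $\tau\ge1$. The function $V(t)=S_tF_M=U_M(t+1)$ is uniformly continuous on $\mathbb R^N\times[0,1]$. Choose $r\le\frac12$ so that its oscillation on every cylinder $Q_{2r}(\bar x,1)$ is at most $\eta$.

Given $\bar x$ and $\tau\ge1$, put

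$$
c=V(\bar x,1)+\eta,\qquad w(t)=\big(S_tv(\tau)-c\big)_+ .
$$

In $Q_{2r}(\bar x,1)$ we have $w(t)\le|S_tv(\tau)-V(t)|$, and the right side has $L^1$ norm at most $E(\tau)$. Since $\eta\le c\le L+1$, the ellipticity constants in Proposition 3.1(c) are independent of $\bar x$ and $\tau$. By (L1),

$$
\sup_{Q_r(\bar x,1)}w^2\le C(\eta,L)\,r^{-N}E(\tau).
$$

For large $\tau$ the right side is at most $\eta^2$. As $\bar x$ is arbitrary, it follows that $S_1v(\tau)\le V(1)+3\eta$ in $\mathbb R^N$. Applying $D_2$ gives
$$v(\tau+\log2)\le F_M+3\cdot2^\alpha\eta .$$
This completes the proof of Theorem 6.1. ∎

## 7. Supports and free boundaries for large times

In this section $u_0$ is bounded and compactly supported, with mass $M>0$, and $v$ is the rescaled solution.

**Theorem 7.1.** *For every $\eta\in(0,M)$ and all sufficiently large $\tau$,*

$$
F_{M-\eta}\le v(\tau)\le F_{M+\eta}\quad\text{in }\mathbb R^N. \tag{7.1}
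$$

### 7.1 Proof of Theorem 7.1

By Lemma 5.1(i), $F_M>F_{M-\eta}$ on the compact set $\Sigma_{M-\eta}$. The lower bound therefore follows from the uniform convergence in Theorem 6.1.

For the upper bound, let

$$
K_*=\inf\{K:\ v(\tau)\le F_K\text{ for all large }\tau\}.
$$

This set is nonempty. Indeed, at any fixed time $v$ is bounded and compactly supported, so it lies below some $F_K$ by (4.1), and the order persists. We must show that $K_*\le M$.

Suppose that $K_*>M$. Then $F_{K_*}>F_M$ on $\Sigma_M$, so we can fix $s>1$ such that $U_{K_*}(s)>F_M$ on $\Sigma_M$. On the rest of $\Sigma_{K_*}$ we have $U_{K_*}(s)>0=F_M$, by Lemma 5.1(ii). Thus

$$
U_{K_*}(s)>F_M\quad\text{on the compact set }\Sigma_{K_*}.
$$

This strict inequality survives a small decrease of the mass and a small enlargement of the set. By (4.1) and (5.1), there are $K'<K_*<K''$ and $\gamma>0$ such that

$$
U_{K'}(s)\ge F_M+\gamma\quad\text{on }\Sigma_{K''}.
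$$

Take $\tau_1$ large. Then $v(\tau_1)$ vanishes outside $\Sigma_{K''}$, because $K''>K_*$. Also $v(\tau_1)\le F_M+\gamma$, by Theorem 6.1. Hence $v(\tau_1)\le U_{K'}(s)$ in all of $\mathbb R^N$, and preservation of order gives

$$
v(\tau_1+\sigma)\le R_\sigma U_{K'}(s)=U_{K'}\big(1+(s-1)e^{-\sigma}\big),\qquad\sigma\ge0 .
$$

Fix $K\in(K',K_*)$. By Lemma 5.1(iii), the right side is at most $F_K$ for all large $\sigma$. This contradicts the definition of $K_*$. ∎

### 7.2 Convergence in the Hausdorff distance

To speak of positivity sets, we define $v(y,\tau)$ at every point as $\operatorname{ess\,liminf}_{z\to y}v(z,\tau)$. This agrees with the continuous representative, which exists by [H], although we do not need that fact. With this convention (7.1) holds everywhere. Let $\Omega(v,\tau)=\{y:v(y,\tau)>0\}$. Its closure is the support of $v(\tau)$, and its boundary $\Gamma(v,\tau)$ is the free boundary.

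**Theorem 7.2.** *For every $\eta\in(0,M)$ and all sufficiently large $\tau$,*

$$
\Omega_{M-\eta}\subset\Omega(v,\tau)\subset\Omega_{M+\eta},\qquad\Gamma(v,\tau)\subset\Omega_{M+\eta}\setminus\Omega_{M-\eta}. \tag{7.2}
$$

*Moreover, as $\tau\to\infty$,*

$$
d_H\big(\Omega(v,\tau),\Omega_M\big)=d_H\big(\operatorname{supp}v(\tau),\Sigma_M\big)\to0,\qquad d_H\big(\Gamma(v,\tau),\Gamma_M\big)\to0 .
$$

*Proof.* Theorem 7.1 with $\eta/2$ in place of $\eta$, together with $\Sigma_{M+\eta/2}\subset\Omega_{M+\eta}$, gives (7.2). The convergence of the positivity sets and supports then follows from (5.1).

For the free boundaries, define $k_\pm$ by $k_\pm^\beta=(M\pm\eta)/M$, and take $\tau$ as in (7.2).

- If $y\in\Gamma(v,\tau)$, then $k_+^{-\nu}y\in\Omega_M$ and $k_-^{-\nu}y\notin\Omega_M$. So the arc $\{k^{-\nu}y:k_-\le k\le k_+\}$ meets $\Gamma_M$.
- If $y\in\Gamma_M$, then $k_-^\nu y\in\overline{\Omega(v,\tau)}$ and $k_+^\nu y\notin\Omega(v,\tau)$. So the arc $\{k^\nu y:k_-\le k\le k_+\}$ meets $\Gamma(v,\tau)$.

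Each arc passes through $y$ and has diameter $O(\eta)$ as $\eta\to0$, uniformly for $y\in\Sigma_{2M}$. This proves the last limit. ∎

## 8. Comments and open problems

• **Role of the hypotheses.** Condition (H1) gives finite propagation and makes the family $F_K$ increase to infinity at every point, which is what Lemma 4.1 uses. Condition (H2) confines the rescaled orbits, makes $\delta(\tau)$ tend to zero, and ensures that a time shift strictly enlarges the support of $U_K$.

• **Other equations.** The argument of Section 4.1 applies to any semigroup on $L^1_+$ that is continuous and preserves order and mass. It produces a nonzero stationary state as soon as one nonzero orbit has an integrable majorant. The later steps use $\nu_i>0$ for every $i$, so they do not apply as written to the ranges of [FVV1, FVV3].

• **Rates and regularity.** Our proof gives no rate of convergence in Theorems 6.1 and 7.2, and says nothing about smoothness of the free boundary. Both questions are raised in [FVV2] and are not settled here.

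## References

[BP] G. Barles, B. Perthame, Discontinuous solutions of deterministic optimal stopping time problems, *RAIRO Modél. Math. Anal. Numér.* 21 (1987), 557–579.

[CMV] S. Ciani, S. Mosconi, V. Vespri, Parabolic Harnack estimates for anisotropic slow diffusion, *J. Anal. Math.* 149 (2023), 611–642.

[CT] M. G. Crandall, L. Tartar, Some relations between nonexpansive and order preserving mappings, *Proc. Amer. Math. Soc.* 78 (1980), 385–390.

[D] E. DiBenedetto, *Degenerate Parabolic Equations*, Springer, 1993.

[FK] A. Friedman, S. Kamin, The asymptotic behavior of gas in an $n$-dimensional porous medium, *Trans. Amer. Math. Soc.* 262 (1980), 551–563.

[FVV1] F. Feo, J. L. Vázquez, B. Volzone, Anisotropic fast diffusion equations, *Nonlinear Anal.* 233 (2023), 113298.

[FVV2] F. Feo, J. L. Vázquez, B. Volzone, Asymptotic behaviour of solutions and free boundaries of the anisotropic slow diffusion equation, arXiv:2412.12295 (2024).

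[FVV3] F. Feo, J. L. Vázquez, B. Volzone, Self-similar solutions and asymptotic behaviour for anisotropic diffusion in the mixed regime, arXiv:2612.17226 (2026).

[H] E. Henriques, Concerning the regularity of the anisotropic porous medium equation, *J. Math. Anal. Appl.* 377 (2011), 710–731.

[JS] H. Jian, B. Song, Solutions of the anisotropic porous medium equation in $\mathbb R^n$ under an $L^1$-initial value, *Nonlinear Anal.* 64 (2006), 2098–2111.

[LSU] O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, *Linear and Quasilinear Equations of Parabolic Type*, Amer. Math. Soc., 1968.

[M] J. Moser, A Harnack inequality for parabolic differential equations, *Comm. Pure Appl. Math.* 17 (1964), 101–134; correction, 20 (1967), 231–236.

[N] L. Nirenberg, A strong maximum principle for parabolic equations, *Comm. Pure Appl. Math.* 6 (1953), 167–177.

[OR] S. Osher, J. Ralston, $L^1$ stability of travelling waves with applications to convective porous media flow, *Comm. Pure Appl. Math.* 35 (1982), 737–749.

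[S] B. Song, Anisotropic diffusions with singular advections and absorptions, I and II, *Appl. Math. Lett.* 14 (2001), 811–816 and 817–823.

[T] N. S. Trudinger, Pointwise estimates and quasilinear parabolic equations, *Comm. Pure Appl. Math.* 21 (1968), 205–226.

[V] J. L. Vázquez, *The Porous Medium Equation: Mathematical Theory*, Oxford University Press, 2007.
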